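% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\NoRunningHeads
\def\conv{\operatorname{conv}}

\topmatter
\title A short proof of Barvinok's theorem on thrifty approximations \endtitle
\abstract Barvinok proved that for a symmetric convex body $C \subset {\Bbb R}^d$ there is a polytope $P$ with at most $8N$ vertices such that $P \subset C \subset \tau P$, provided $T_k(\tau) \geq 3\sqrt{N}$, where $N={d+k \choose k}$ and $T_k$ is the Chebyshev polynomial. We give a short self-contained proof of this theorem and of its non-symmetric extension, with $9/4$ in place of $8$. The vertices come from maximizing a determinant which is divided by $9$ for every point used. Adding a point does not pay, which bounds the error, and removing a point does not pay, which bounds the number of vertices. No John ellipsoid, sparsification or exchange argument is needed.
\endabstract
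\endtopmatter

\document

\head 1. Introduction and main results \endhead

Suppose that the origin is an interior point of a convex body $C \subset {\Bbb R}^d$ and that $\tau>1$. How many vertices does a polytope $P$ need in order to satisfy
$$P \ \subset \ C \ \subset \ \tau P\,?$$
Barvinok \cite{Ba14} found bounds which hold uniformly over all bodies and all dimensions. The purpose of this note is to prove them from scratch by elementary linear algebra.

The first theorem deals with {\it symmetric} bodies, that is, with the case $C=-C$.

\proclaim{(1.1) Theorem} For positive integers $d$ and $k$, put $N={d+k \choose k}$. Suppose that $\tau>1$ satisfies
$$\left(\tau-\sqrt{\tau^2-1}\right)^k+\left(\tau+\sqrt{\tau^2-1}\right)^k \ \geq \ 6\sqrt{N}.$$
Then every symmetric convex body $C \subset {\Bbb R}^d$ contains a symmetric polytope $P$ with at most $9N/4$ vertices for which $C \subset \tau P$.
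\endproclaim

This is Theorem 1.1 of \cite{Ba14}, where the number of vertices is $8N$. As in that paper, $N$ may be lowered, in both the hypothesis and the conclusion, to
$$D(d,k)=\sum_{m=0}^{\lfloor k/2 \rfloor} {d+k-1-2m \choose k-2m}, \tag1.1.1$$
see Remark 3.3. In Barvinok's example of $d=20$, $k=3$ and $\tau=3.18$, we get $3{,}510$ vertices instead of $12{,}480$.

The second theorem is Theorem 1.4 of \cite{Ba14}, again with $9N/4$ in place of $8N$.

\proclaim{(1.2) Theorem} For positive integers $d$ and $k$ and real $\tau, \mu \geq 1$, put
$$N={d+k \choose k} \quad \text{and} \quad \lambda={2\tau+\mu-1 \over \mu+1}.$$
Suppose that
$$\left(\lambda-\sqrt{\lambda^2-1}\right)^k+\left(\lambda+\sqrt{\lambda^2-1}\right)^k \ \geq \ 6\sqrt{N}.$$
Then every convex body $C \subset {\Bbb R}^d$ which has the origin in its interior and satisfies $-C \subset \mu C$ contains a polytope $P$ with at most $9N/4$ vertices for which $C \subset \tau P$.
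\endproclaim

The asymptotic corollaries of \cite{Ba14} follow from these two theorems by a choice of $k$, and we do not repeat them.

Barvinok's proof has two steps. In the first, one selects $O(N)$ points of $C$ on which every polynomial of degree at most $k$ attains its maximum absolute value on $C$ up to a factor of $3\sqrt{N}$. In the second, one applies this to the Chebyshev polynomial of a linear function. The second step takes a few lines, and we keep it, with monomials in place of tensors. The difficulty lies in the first step, which in \cite{Ba14} rests on John's decomposition of the identity and on the sparsification theorem of Batson, Spielman and Srivastava \cite{B+12}.

The simplest earlier way to carry out the first step that we know of comes from work on maximum volume submatrices \cite{HM07}, \cite{MO18} and on volumetric spanners \cite{HK16}, \cite{B+23}, although we have not seen it applied to Barvinok's theorem. One fixes $n \geq N$, chooses $n$ vectors $v_i$ from a given spanning set in ${\Bbb R}^N$ so as to maximize $\det \sum_i v_i v_i^T$, and considers the $n$ ways to exchange one of them for another vector $v$ of the set. Bhaskara, Mahabadi and Vakilian \cite{B+23}, following \cite{M+19}, compute the effect of each of these rank two changes by the Sherman--Morrison formula and then sum over the exchanges. Mikhalev and Oseledets \cite{MO18} average over the exchanges with an identity derived from the Cauchy--Binet formula. Either way,
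$$\langle a, v\rangle^2 \ \leq \ {N \over n-N+1} \sum_{i=1}^n \langle a, v_i \rangle^2 \quad \text{for all} \quad a \in {\Bbb R}^N.$$
For $n=\lfloor 9N/8 \rfloor$ this implies Lemma 3.1 below. Thus the inequality of the lemma is not new, and the constant $9/4$ could also be obtained from those papers.

Our contribution is a proof in which nothing is exchanged. We leave $n$ free and maximize
$$9^{-n} \det \sum_{i=1}^n v_i v_i^T.$$
The two estimates we need then separate and take one line each: adding a vector gives the accuracy, and removing a vector gives the bound on $n$. The only determinant to be computed is $\det\left(I \pm vv^T\right)=1 \pm \|v\|^2$.

Choosing points by maximizing a determinant is an old idea, which goes back to Fekete and Auerbach and underlies the theory of optimal designs \cite{KW60}. Penalized spectral objectives, including the logarithm of the determinant, were recently used for sparsification by Friedland \cite{Fr26}, with penalties on real coefficients. We have not found the argument with a fixed price per point in the literature. A different approach is due to Milo \cite{Mi26}, who recovers the coarse form of Theorem 1.1 from a rank bound for perturbed triangular matrices. That proof is given for $2<\tau<\sqrt{d/\ln d}$ and leaves an unspecified constant in the exponent of the number of vertices.

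Section 2 recalls three standard facts. Section 3 contains the proofs.

\head 2. Preliminaries \endhead

We write $\langle \cdot, \cdot \rangle$ and $\|\cdot\|$ for the standard scalar product and norm.

\subhead (2.1) Chebyshev polynomials \endsubhead
The Chebyshev polynomial $T_k$ has degree $k$, involves only the powers $t^k, t^{k-2}, \ldots$, and satisfies $T_k(\cos s)=\cos ks$ and $T_k(\cosh s)=\cosh ks$. Hence $|T_k| \leq 1$ on $[-1,1]$, while on $[1, \infty)$ the polynomial is strictly increasing and
$$2T_k(t)=\left(t-\sqrt{t^2-1}\right)^k+\left(t+\sqrt{t^2-1}\right)^k.$$
The hypotheses of Theorems 1.1 and 1.2 therefore read $T_k(\tau) \geq 3\sqrt{N}$ and $T_k(\lambda) \geq 3\sqrt{N}$, respectively.

\subhead (2.2) Monomials \endsubhead
There are $N={d+k \choose k}$ monomials of degree at most $k$ in $d$ variables. Let $\phi(x) \in {\Bbb R}^N$ be the vector of their values at $x \in {\Bbb R}^d$. The polynomials of degree at most $k$ are exactly the functions $\langle a, \phi(x)\rangle$ with $a \in {\Bbb R}^N$. A non-zero polynomial cannot vanish on a non-empty open set, so for a convex body $C$ the compact set $\phi(C)$ spans ${\Bbb R}^N$.

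\subhead (2.3) Matrices of rank one \endsubhead
For a column vector $v$, the matrix $vv^T$ multiplies $v$ by $\|v\|^2$ and vanishes on $v^{\perp}$. Hence its trace is $\|v\|^2$ and
$$\det\left(I \pm vv^T\right)=1 \pm \|v\|^2. \tag2.3.1$$

\head 3. Proofs \endhead

The points are selected by the following lemma.

\proclaim{(3.1) Lemma} Let $K$ be a compact set spanning ${\Bbb R}^N$. Then there are $v_1, \ldots, v_n \in K$ with $n \leq 9N/8$ such that
$$|\langle a, v \rangle| \ \leq \ 3\sqrt{N} \max_{1 \leq i \leq n} |\langle a, v_i \rangle| \quad \text{for all} \quad v \in K \quad \text{and} \quad a \in {\Bbb R}^N.$$
\endproclaim

\demo{Proof} Among all finite sequences $v_1, \ldots, v_n$ in $K$, of any length and with repetitions allowed, choose one which maximizes
$$F=9^{-n} \det \sum_{i=1}^n v_i v_i^T.$$
The maximum exists and is positive. Indeed, $F>0$ for a basis contained in $K$, while $F \leq 9^{-n}\left(nR^2\right)^N$ for $R=\max_{v \in K}\|v\|$. This bound tends to $0$ as $n$ grows, so only finitely many lengths compete, and for each of them $K^n$ is compact.

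An invertible linear transformation of ${\Bbb R}^N$ multiplies all values of $F$ by the same positive number and does not affect the assertion of the lemma. Since $\sum_i v_i v_i^T$ is positive definite, we may therefore assume that
$$\sum_{i=1}^n v_i v_i^T=I. \tag3.1.1$$
By (2.3.1), adding a vector $v \in K$ to the sequence multiplies $F$ by $\left(1+\|v\|^2\right)/9$, and removing $v_i$ multiplies $F$ by $9\left(1-\|v_i\|^2\right)$. Neither factor exceeds $1$, so
$$\|v\|^2 \leq 8 \quad \text{for all} \quad v \in K \qquad \text{and} \qquad \|v_i\|^2 \geq {8 \over 9} \quad \text{for all} \quad i.$$
Taking the trace in (3.1.1), we get $N=\sum_i \|v_i\|^2 \geq 8n/9$, which is the bound on $n$. By the Cauchy--Schwarz inequality and (3.1.1), for $v \in K$ we have
$$\langle a, v\rangle^2 \ \leq \ 8\|a\|^2 \ = \ 8\sum_{i=1}^n \langle a, v_i\rangle^2 \ \leq \ 9N \max_{1 \leq i \leq n} \langle a, v_i\rangle^2,$$
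as required. \qed
\enddemo

The rest of the argument is Barvinok's \cite{Ba14}.

\subhead (3.2) Proof of Theorem 1.1 \endsubhead
By Section 2.2, Lemma 3.1 applies to $K=\phi(C)$. It provides a non-empty set $X \subset C$ of at most $9N/8$ points such that
$$\max_{x \in C} |f(x)| \ \leq \ 3\sqrt{N} \max_{x \in X} |f(x)| \tag3.2.1$$
for every polynomial $f$ of degree at most $k$. The symmetric polytope
$$P=\conv\bigl(X \cup (-X)\bigr)$$
lies in $C$ and has at most $9N/4$ vertices.

Suppose that some $z \in C$ lies outside $\tau P$. Since $P$ is compact, convex and contains the origin, the separation theorem gives a linear function $\ell$ with $\ell \leq 1$ on $P$ and $\ell(z)>\tau$. Then $|\ell| \leq 1$ on $X$. By Section 2.1, the polynomial $f(x)=T_k\bigl(\ell(x)\bigr)$ satisfies $|f| \leq 1$ on $X$, whereas
$$f(z) \ > \ T_k(\tau) \ \geq \ 3\sqrt{N}.$$
This is impossible by (3.2.1), so $C \subset \tau P$. \qed

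\remark{(3.3) Remark} The polynomial $T_k\bigl(\ell(x)\bigr)$ contains only monomials of degrees $k, k-2, \ldots$, and the number of such monomials is $D(d,k)$, see (1.1.1). If only these are included in $\phi$, the same proof gives Theorem 1.1 with $N=D(d,k)$.
\endremark

\subhead (3.4) Proof of Theorem 1.2 \endsubhead
The choice of $X$ in (3.2.1) did not use the symmetry of $C$. With that $X$, let
$$P=\conv\bigl(X \cup (-\mu^{-1}X)\bigr).$$
This polytope has at most $9N/4$ vertices, contains the origin, and lies in $C$ because $-C \subset \mu C$.

If some $z \in C$ lies outside $\tau P$, we again take a linear function $\ell$ with $\ell \leq 1$ on $P$ and $\ell(z)>\tau$. Now $-\mu \leq \ell \leq 1$ on $X$, so the affine function
$$g(x)={2\ell(x)+\mu-1 \over \mu+1}$$
satisfies $|g| \leq 1$ on $X$ and $g(z)>\lambda \geq 1$. For $f(x)=T_k\bigl(g(x)\bigr)$ we get $|f| \leq 1$ on $X$ and $f(z)>T_k(\lambda) \geq 3\sqrt{N}$, contrary to (3.2.1). Hence $C \subset \tau P$. \qed

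\remark{(3.5) Remark} The price $9$ was chosen to match the hypothesis of \cite{Ba14}. With any price $\theta>1$, the proof of Lemma 3.1 gives $\|v\|^2 \leq \theta-1$ and $\|v_i\|^2 \geq 1-1/\theta$, hence $n \leq \theta N/(\theta-1)$ and the factor $\sqrt{\theta N}$. Both theorems thus hold with $2\sqrt{\theta}$ in place of $6$ and $2\theta/(\theta-1)$ in place of $9/4$. For instance, $\theta=4/3$ keeps the original $8N$ vertices and lowers $6$ to $4/\sqrt{3} \approx 2.31$.
\endremark

\Refs
\widestnumber\key{AAAAA}

\ref\key{Ba14}
\by A. Barvinok
\paper Thrifty approximations of convex bodies by polytopes
\jour Int. Math. Res. Not. IMRN
\yr 2014
\issue 16
\pages 4341--4356
\finalinfo Theorem numbers refer to {\tt arXiv:1206.3993}
\endref

\ref\key{B+12}
\by J. Batson, D.A. Spielman and N. Srivastava
\paper Twice-Ramanujan sparsifiers
\jour SIAM J. Comput.
\vol 41
\yr 2012
\pages 1704--1721
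\endref

\ref\key{B+23}
\by A. Bhaskara, S. Mahabadi and A. Vakilian
\paper Tight bounds for volumetric spanners and applications
\inbook Advances in Neural Information Processing Systems 36
\yr 2023
\finalinfo {\tt arXiv:2310.00175}
\endref

\ref\key{Fr26}
\by O. Friedland
\paper Variational sparsification, functional Helly theorems, and distance to the cube
\paperinfo preprint {\tt arXiv:2610.36917}
\yr 2026
\endref

\ref\key{HK16}
\by E. Hazan and Z. Karnin
\paper Volumetric spanners: an efficient exploration basis for learning
\jour J. Mach. Learn. Res.
\vol 17
\yr 2016
\pages 1--34
\endref

\ref\key{HM07}
\by F.R. de Hoog and R.M.M. Mattheij
\paper Subset selection for matrices
\jour Linear Algebra Appl.
\vol 422
\yr 2007
\pages 349--359
\endref

\ref\key{KW60}
\by J. Kiefer and J. Wolfowitz
\paper The equivalence of two extremum problems
\jour Canad. J. Math.
\vol 12
\yr 1960
\pages 363--366
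\endref

\ref\key{M+19}
\by V. Madan, M. Singh, U. Tantipongpipat and W. Xie
\paper Combinatorial algorithms for optimal design
\inbook Proceedings of the 32nd Conference on Learning Theory
\yr 2019
\endref

\ref\key{MO18}
\by A. Mikhalev and I.V. Oseledets
\paper Rectangular maximum-volume submatrices and their applications
\jour Linear Algebra Appl.
\vol 538
\yr 2018
\pages 187--211
\endref

\ref\key{Mi26}
\by T. Milo
\paper Perturbed triangular matrices have high rank: proof and applications
\paperinfo preprint {\tt arXiv:2612.14876}
\yr 2026
\endref

\endRefs
\enddocument
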